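\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,top=1in,bottom=1in,left=0.8in,right=0.8in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tg}{\tilde g}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title[Convexity and stability in conformal domains]{On convexity and the stability of free boundary minimal submanifolds in conformal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a convex Euclidean domain, endowed with any conformal metric of positive sectional curvature, contains no compact stable free boundary minimal submanifold of codimension at least two. No convexity is needed with respect to the conformal metric, and the curvature assumption can be relaxed to an optimal condition on the Schouten tensor. The Euclidean convexity, on the other hand, cannot be removed: in every large dimension we construct a conformally Euclidean ball with positive curvature operator and strictly convex boundary that contains a strictly stable free boundary minimal surface.
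\end{abstract}

\maketitle

\section*{Introduction}

A submanifold of a Riemannian manifold with boundary is \emph{free boundary minimal} if it is critical for the volume among submanifolds whose boundary stays in the ambient boundary. It is \emph{stable} if the second variation is non-negative, and \emph{strictly stable} if the second variation is positive definite on normal fields.

Positive curvature and convex boundary both work against stability. In dimension $k\leq n-p$, instability in $p$-convex domains of the round sphere $\mathbb S^n$ follows from the method of Simons \cite{Simons}, and the same holds in strictly $p$-convex domains of $\R^n$ (cf.\ \cite{Fraser2000,Fraser2007,Schoen}). De Carvalho, Santos and Trinca \cite{CST} considered metrics $\tg$ conformal to the Euclidean metric $g$ on a bounded domain. They proved instability for $2\leq k\leq\min\{n-2,n-p\}$ when $\tg$ has non-negative sectional curvature, the boundary is $p$-convex for \emph{both} $g$ and $\tg$, and one of these three conditions is strict.

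In this work we determine the role of the two convexity assumptions: the one for $\tg$ is superfluous, and the one for $g$ is essential. We also find the optimal curvature condition. We call a symmetric form \emph{$q$-nonnegative} (\emph{$q$-positive}) if the sum of its lowest $q$ eigenvalues is non-negative (positive). Throughout, $n\geq3$.

\begin{theo}\label{thm:A}
Let $(\Omega,g)$ be a compact $p$-convex domain of $\R^n$ or of $\mathbb S^n$, and let $1\leq k\leq n-p$. Let $\tg$ be a conformal metric whose Schouten tensor is $(n-k)$-nonnegative. Assume one of the following:
\begin{enumerate}
\item[(i)] the Schouten tensor of $\tg$ is $(n-k)$-positive;
\item[(ii)] $\partial\Omega$ is strictly $p$-convex with respect to $g$;
\item[(iii)] $\partial\Omega$ is strictly $p$-convex with respect to $\tg$;
\item[(iv)] $(\Omega,g)$ is a domain of $\mathbb S^n$.
\end{enumerate}
Then every compact $k$-dimensional free boundary minimal submanifold of $(\Omega,\tg)$, assumed two-sided if $k=n-1$, is unstable.
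\end{theo}

For a conformally flat metric, non-negative sectional curvature means exactly that the Schouten tensor is $2$-nonnegative. Hence we obtain the following strengthening of \cite[Theorem A]{CST}.

\begin{cor}\label{cor:B}
Let $(\Omega,g)$ be a compact $p$-convex domain of $\R^n$ or of $\mathbb S^n$, and let $\tg$ be a conformal metric of non-negative sectional curvature. If the sectional curvature is positive, or if one of \emph{(ii)--(iv)} holds, then $(\Omega,\tg)$ contains no compact stable free boundary minimal submanifold of dimension $1\leq k\leq\min\{n-2,n-p\}$.
\end{cor}

\begin{remark*}
The curvature condition in Theorem~\ref{thm:A} is optimal for every $n$ and $k$, and Corollary~\ref{cor:B} fails for $k=n-1$. See Proposition~\ref{prop:sharp}.
\end{remark*}

If both convexity assumptions are kept, scalar curvature is enough in low dimensions.

\begin{theo}\label{thm:C}
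Let $(\Omega,g)$ be a compact domain of $\R^n$ or of $\mathbb S^n$, and let $\tg$ be a conformal metric of non-negative scalar curvature. Assume that $\partial\Omega$ is $p$-convex for both metrics. If the scalar curvature is positive, or if one of \emph{(ii)--(iv)} holds, then $(\Omega,\tg)$ contains no compact stable free boundary minimal submanifold of dimension $1\leq k\leq\min\{\frac n2-1,n-p\}$.
\end{theo}

The statement one would most like to have is intrinsic: that a conformally Euclidean domain with positive curvature and strictly convex boundary contains no stable free boundary minimal submanifold. Our last result shows that this is false.

\begin{theo}\label{thm:D}
For every sufficiently large $n$ there are a compact smooth star-shaped domain $\Omega\subset\R^n$ and a metric $\tg$ conformal to the Euclidean one such that:
\begin{enumerate}
\item[(i)] the Schouten tensor of $\tg$ is positive definite, so $\tg$ has positive curvature operator;
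\item[(ii)] $\partial\Omega$ is strictly convex with respect to $\tg$;
\item[(iii)] $(\Omega,\tg)$ contains a compact, connected, embedded, strictly stable free boundary minimal surface with non-empty boundary.
\end{enumerate}
\end{theo}

\begin{remark*}
Strict convexity implies strict $p$-convexity. Thus the Euclidean assumption in \cite[Theorem A]{CST} cannot be dropped for any $p\leq n-2$ once $n$ is large. We do not know whether there are similar examples for small $n$, or with submanifolds of dimension $k\geq3$.
\end{remark*}

These results belong to the circle of ideas around the Lawson--Simons conjecture \cite{LS}, which was studied for closed submanifolds of conformal spheres by Franz and Trinca \cite{FT} and by Chen \cite{Chen}. As in those papers and in \cite{CST}, we prove instability by tracing the second variation over rescaled constant vector fields. The idea of leaving the power of the conformal factor as a free parameter is taken from \cite{Chen}. Here the parameter interpolates between the convexity of the boundary in the two metrics.

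The authors of \cite{CST} ask which hypotheses are appropriate for a free boundary version of the Lawson--Simons conjecture. Theorem~\ref{thm:D} shows that positive curvature operator and strict convexity do not suffice, even on a conformally flat ball. Our metric is far from being pinched, and our surface has large topology, in contrast with the discs studied by Fraser \cite{Fraser2000,Fraser2002}. The surface is obtained by gluing, following the general scheme familiar from the work of Kapouleas \cite{Kap}.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:trace} contains the trace formula, from which we deduce Theorems~\ref{thm:A} and~\ref{thm:C} in Section~\ref{sec:proof}. Section~\ref{sec:example} is devoted to Theorem~\ref{thm:D}.

\section{Preliminaries}\label{sec:pre}

\subsection{Curvature}
The Schouten tensor of a metric $g$ is
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{\mathrm{Scal}_g}{2(n-1)}\,g\Big).
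\]
If $g$ is conformally flat, the plane spanned by orthonormal vectors $X,Y$ has curvature $A_g(X,X)+A_g(Y,Y)$. Moreover, the eigenvalues of the curvature operator are the sums of two eigenvalues of $A_g$.

\subsection{Submanifold theory}
We write $\II_g$ for the second fundamental form of the ambient boundary, with the sign that makes it positive for a Euclidean ball. The boundary is \emph{$p$-convex} if $\II_g$ is $p$-nonnegative, and \emph{strictly $p$-convex} if $\II_g$ is $p$-positive. Each condition implies the corresponding one for every $q\geq p$.

Submanifolds $\Sigma^k$ are compact, connected and immersed, and have non-empty boundary. We set $q=n-k$. We denote by $\alpha$ the second fundamental form, by $H$ its trace and by $\nu$ the outward unit conormal. The symbols $\tr_T$ and $\tr_N$ denote traces over $T\Sigma$ and $N\Sigma$. A tilde refers to $\tg$.

\subsection{Conformal geometry}
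Let $\tg=e^{2u}g$. The map $X\mapsto e^{-u}X$ is an isometry between the two normal bundles of $\Sigma$, and it preserves the normal connections. We also have (cf.\ \cite[Section 1.J]{Besse})
\begin{gather}
\alpha=\tilde\alpha+\tg\otimes\widetilde\nabla^\perp u,\qquad
A_g=A_{\tg}+\widetilde\nabla^2u+du\otimes du-\tfrac12|du|_{\tg}^2\,\tg,\label{eq:conf}\\
\II_{\tg}(e^{-u}X,e^{-u}X)=e^{-u}\,\II_g(X,X)+\tilde\nu(u)\qquad\text{if }|X|_g=1.\label{eq:confII}
\end{gather}
In \eqref{eq:confII}, $\tilde\nu$ is the outward $\tg$-unit normal of the ambient boundary.

\subsection{Free boundary minimal submanifolds}
A submanifold is free boundary minimal precisely when it has zero mean curvature and meets the boundary orthogonally. If $\tg$ is conformally flat, the second variation in a normal direction $X$ is (cf.\ \cite[Section 2]{Schoen})
\begin{equation}\label{eq:Q}
Q(X)=\int_\Sigma\Big(|\nabla^\perp X|^2-\ip{\tilde\alpha}{X}^2-|X|^2\tr_TA_{\tg}-kA_{\tg}(X,X)\Big)-\int_{\partial\Sigma}\II_{\tg}(X,X).
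\end{equation}
Here everything is computed with $\tg$, and $\ip{\tilde\alpha}{X}^2$ is the squared norm of the form $\ip{\tilde\alpha(\cdot,\cdot)}{X}$. We use \eqref{eq:Q} as the definition of $Q$ when $\Sigma$ is not minimal.

\section{The trace of the second variation after a conformal change of metric}\label{sec:trace}

Let $(\Omega,g)$ be a domain of $\R^n$ or of $\mathbb S^n\subset\R^{n+1}$, of curvature $K_0\in\{0,1\}$. Let $\Sigma^k$ be free boundary minimal for $\tg=e^{2u}g$. Norms, gradients and integrals refer to $\tg$, and $A=A_{\tg}$. Fix an orthonormal basis $\{E_\ell\}$ of $\R^n$ or $\R^{n+1}$, and put $\tilde E_\ell=e^{-u}E_\ell^\perp$, where $\perp$ is the projection to $N\Sigma$.

\begin{lemma}\label{lem:trace}
For every $\theta\in\R$,
\begin{equation}\label{eq:trace}
\begin{aligned}
-\sum_\ell Q(e^{\theta u}\tilde E_\ell)
={}&\int_\Sigma e^{2\theta u}\Big((1-\theta)q\tr_TA+k\tr_NA+\frac{\theta qk}2K_0e^{-2u}\Big)\\
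&+\int_\Sigma e^{2\theta u}\Big(\frac{k(\theta q-2)}2|\nabla^\perp u|^2+\frac{\theta q(2\theta+k-2)}2|\nabla^\top u|^2\Big)\\
&+\int_{\partial\Sigma}e^{2\theta u}\Big((1-\theta)\tr_N\II_{\tg}+\theta e^{-u}\tr_N\II_g\Big).
\end{aligned}
\end{equation}
In the last line each trace is taken with respect to the corresponding metric.
\end{lemma}

\begin{proof}
The sum $\sum_\ell\tilde E_\ell\otimes\tilde E_\ell$ is the identity of $N\Sigma$, and $\nabla^\perp_Y\tilde E_\ell=-e^{-u}\alpha(Y,E_\ell^\top)$. Since $\tilde\alpha$ is trace-free, \eqref{eq:conf} gives
\begin{equation}\label{eq:frame}
\sum_\ell|\nabla^\perp\tilde E_\ell|^2=|\tilde\alpha|^2+k|\nabla^\perp u|^2.
\end{equation}
Also $\sum_\ell\ip{\nabla^\perp\tilde E_\ell}{\tilde E_\ell}=0$. Therefore
\[
\sum_\ell Q(e^{\theta u}\tilde E_\ell)=\int_\Sigma e^{2\theta u}\big(q\theta^2|\nabla^\top u|^2+k|\nabla^\perp u|^2-q\tr_TA-k\tr_NA\big)-\int_{\partial\Sigma}e^{2\theta u}\tr_N\II_{\tg}.
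\]
By \eqref{eq:confII},
\[
\tr_N\II_{\tg}=(1-\theta)\tr_N\II_{\tg}+\theta e^{-u}\tr_N\II_g+\theta q\,\tilde\nu(u).
\]
Next we trace the second identity of \eqref{eq:conf} over $T\Sigma$. Since $A_g=\frac12K_0g$ and $\Sigma$ is minimal,
\[
\Delta_\Sigma u=-\tr_TA+\frac k2K_0e^{-2u}+\frac k2|\nabla^\perp u|^2+\frac{k-2}2|\nabla^\top u|^2.
\]
Finally, the divergence theorem gives
\[
\int_{\partial\Sigma}e^{2\theta u}\tilde\nu(u)=\int_\Sigma e^{2\theta u}\big(\Delta_\Sigma u+2\theta|\nabla^\top u|^2\big).
\]
Combining the last four identities yields \eqref{eq:trace}.
\end{proof}

\section{Proof of the instability results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}]
Take $\theta=1$ in \eqref{eq:trace}. The terms $\tr_TA$ and $\II_{\tg}$ disappear. If $q\geq2$, all the remaining terms on the right are non-negative, because $q\geq p$.

Suppose that $\Sigma$ is stable. Then all these terms vanish. Thus $K_0=0$, $\tr_NA=0$ and $\nabla^\top u=0$ on $\Sigma$, and $\tr_N\II_g=0$ on $\partial\Sigma$. In particular $\tilde\nu(u)=0$, so $\tr_N\II_{\tg}=0$ by \eqref{eq:confII}. Each of (i)--(iv) contradicts one of these conclusions.

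If $q=1$, let $\mathbf n$ be a unit normal field. It is parallel in the normal bundle, so \eqref{eq:frame} gives
\[
-Q(e^u\mathbf n)=-\sum_\ell Q(e^u\tilde E_\ell)+\int_\Sigma e^{2u}\big(|\tilde\alpha|^2+k|\nabla^\perp u|^2\big).
\]
The coefficient of $|\nabla^\perp u|^2$ becomes $k/2$, and we conclude as before.

The corollary follows because a $2$-nonnegative ($2$-positive) form is $q$-nonnegative ($q$-positive) for every $q\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\theta=(q-k)/q\in(0,1)$. Then
\[
(1-\theta)q\tr_TA+k\tr_NA=\frac{k\,\mathrm{Scal}_{\tg}}{2(n-1)}.
\]
We have $\theta q=n-2k\geq2$, and $\theta\geq\frac23$ if $k=1$. Hence every term on the right of \eqref{eq:trace} is non-negative. Each strictness assumption makes one of them positive.
\end{proof}

We now show that no larger class of Schouten tensors can be allowed in Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:sharp}
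Let $1\leq k\leq n-1$, and let $A_0$ be a symmetric form on $\R^n$ that is not $q$-nonnegative. There is a conformally Euclidean metric $\tg$ with $A_{\tg}(0)=A_0$ and the following property. Every neighborhood of $0$ contains a domain that is strictly $q$-convex for the Euclidean metric and contains a strictly stable free boundary minimal $k$-disc for $\tg$.
\end{proposition}

\begin{proof}
Diagonalize $A_0$, and write points as $(x,y)\in\R^k\times\R^q$, so that $A_0|_{\R^q}$ has negative trace. Let $u$ be $-\frac12$ times the quadratic form of $A_0$. Choose $\lambda>0$ so that $B=-A_0|_{\R^q}-\lambda I$ has positive trace, and let
\[
\Omega_\eps=\{|x|^2+\eps^2B(y,y)+|y|^4\leq\eps^2\}.
\]
For small $\eps$ this is a smooth star-shaped domain, and it shrinks to $0$ as $\eps\to0$. The Hessian of its defining function is at least $2I\oplus2\eps^2B$, so it is strictly $q$-convex.

The disc $\{y=0\}$ is fixed by the isometry $y\mapsto-y$. It is therefore totally geodesic and orthogonal to the boundary. Rescale it to the unit ball $\mathbb B^k$. For $Y\colon\mathbb B^k\to\R^q$ we get
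\[
\eps^{2-k}Q(e^{-u}Y)=(1+O(\eps^2))\int_{\mathbb B^k}|dY|^2-\eps^2I(Y)+O(\eps^4)\|Y\|^2_{H^1},
\]
where
\[
I(Y)=\int_{\mathbb B^k}\big(|Y|^2\tr_{\R^k}A_0+kA_0(Y,Y)\big)+\int_{\partial\mathbb B^k}\big(B(Y,Y)-A_0(x,x)|Y|^2\big).
\]
For constant $Y$ we have $I(Y)=-k\lambda|\mathbb B^k||Y|^2$. Write a general $Y$ as its mean plus a remainder. The Poincar\'e and trace inequalities then show that $Q$ is positive definite for small $\eps$.
\end{proof}

For $q=1$ and $A_0=\mathrm{diag}(2,\dots,2,-1)$, the metric has positive sectional curvature near $0$. Thus Corollary~\ref{cor:B} does not extend to hypersurfaces.

\section{A stable surface in a strictly convex domain}\label{sec:example}

The surface of Theorem~\ref{thm:D} is built from convex discs, one for each edge of a cubic graph. Each disc is planar for its own flat metric in the conformal class. The tips of the discs are joined in triples by small complex curves. The variations of low energy move each disc parallel to itself, but such motions cannot be matched at all the junctions. A mismatch costs an inverse power of $\log(1/s)$, where $s$ is the size of the tips. The curvature and the boundary contribute only a positive power of $s$.

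In this section $g$, $\ip\cdot\cdot$ and $|\cdot|$ are Euclidean unless otherwise stated. We choose in this order a small absolute constant $\eps$, a large $n$, a small $\delta$ and a small $s$. The constants in $O(\eps)$ are absolute. In Sections~\ref{ss:net} and~\ref{ss:dom}, the constants $c,C>0$ and those in $O(\delta)$ may depend on $\eps$ and $n$, but not on $\delta$ or $s$. We take $\delta$ so small that each $O(\delta)$ is at most $\eps$. From Section~\ref{ss:junc} on, $\delta$ is fixed and constants may depend on it.

\subsection{A rigid network of round spheres}\label{ss:net}

Consider the graph with vertex set $\mathbb Z_n\times\{0,1\}$, in which $(j,0)$ is joined to $(j+i,1)$ for $i\in\{0,1,3\}$. It is connected, cubic and bipartite, and it has no $4$-cycles. The value of $i$ is a proper $3$-coloring of its edges. Following the three colors cyclically shows that any two adjacent edges lie on a hexagon. Hexagons have no chords.

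For large $n$, a family of $8n+1$ random unit vectors in $\R^n$ is almost orthonormal with high probability. We can therefore choose vectors $x_a$ for the vertices, $m_e,m_e'$ for the edges, and one more vector $m_0$, whose Gram matrix differs from the identity by at most $\eps$ in each entry. We may also assume that the $2n$ points $x_a$ lie on no hyperplane and on no sphere.

For an edge $e=ab$, put $L_e=|x_b-x_a|=\sqrt2+O(\eps)$ and $\bar x_e=\frac12(x_a+x_b)$. Let $\omega_e=x_a+x_b+m_e+O(\eps)$ be the component of $x_a+x_b+m_e$ orthogonal to $x_b-x_a$. Define
\[
T_e=\bar x_e-\frac{2\omega_e}{\delta|\omega_e|^2},\qquad \rho_e(x)=\frac{|x-T_e|^2}{|x_a-T_e|^2},\qquad g_e=\rho_e^{-2}g.
\]
Then $\rho_e(x_a)=\rho_e(x_b)=1$, and smoothly on bounded sets
\begin{equation}\label{eq:rho}
\rho_e=1+\delta\ip{x-\bar x_e}{\omega_e}+O(\delta^2).
\end{equation}
The metric $g_e$ is flat, and the inversion $x\mapsto(x-T_e)/\rho_e(x)$ gives Euclidean coordinates for it.

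Let $\mathcal S$ be the span of the affine functions and $|x|^2$. Every $g_e$-affine function has the form $f/\rho_e$ with $f\in\mathcal S$. Set
\[
\psi_a=|x-x_a|^2,\qquad t_e=\frac{L_e^2\rho_e-\psi_a-\psi_b}{2L_e},\qquad v_{e,a}=\nabla t_e(x_a).
\]
The function $t_e$ vanishes at $x_a$ and $x_b$. Since $\psi_a/\rho_e$ is the squared $g_e$-distance from $x_a$, the vector $v_{e,a}$ is the initial unit tangent of the $g_e$-segment from $x_a$ to $x_b$. It lies in $\spn\{x_b-x_a,\omega_e\}$ and equals $(x_b-x_a)/L_e+O(\delta)$.

\begin{lemma}\label{lem:w}
There are unit vectors $w_e=(m_0+m'_e)/\sqrt2+O(\eps)$, orthogonal to $x_b-x_a$ and to $\omega_e$ for $e=ab$, such that any two edges $e,e'$ at a vertex $a$ satisfy
\begin{equation}\label{eq:gram}
\ip{w_e}{v_{e',a}}=0,\qquad\ip{w_e}{w_{e'}}=\ip{v_{e,a}}{v_{e',a}}.
\end{equation}
\end{lemma}

\begin{proof}
We treat the three color classes one after another. At its turn, $w_e$ must satisfy at most ten linear equations. Their coefficient vectors are $x_b-x_a$, $\omega_e$, the four vectors $v$ of the adjacent edges, and the adjacent $w_{e'}$ already chosen.

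For distinct adjacent edges we have $\ip{v_{e,a}}{v_{e',a}}=\frac12+O(\eps)$. Hence $w^0=(m_0+m_e')/\sqrt2$ solves the equations up to $O(\eps)$. The coefficient vectors together with $w^0$ are linearly independent, with an absolute lower bound for their Gram matrix. We correct $w^0$ within the span of the coefficient vectors so as to solve the equations. We then rescale its component orthogonal to that span so as to get a unit vector. Both changes are $O(\eps)$, and there are only three rounds.
\end{proof}

Let $(\xi,\eta,y)\in\R\times\R\times\R^{n-2}$ be Euclidean coordinates for $g_e$ in which
\[
x_a=(0,0,0),\qquad x_b=(L_e,0,0),\qquad \eta=\ip{w_e}{x-x_a}/\rho_e.
\]
On bounded sets they are $O(\delta)$-close in $C^2$ to orthonormal affine coordinates for $g$. Exchanging $a$ and $b$ replaces $\xi$ by $L_e-\xi$. The $g_e$-plane $P_e=\{y=0\}$ has tangent plane $\Pi_{e,a}=\spn\{v_{e,a},w_e\}$ at $x_a$. Let $C_a$ be the six-dimensional sum of the three planes $\Pi_{e,a}$ at the vertex $a$.

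\begin{lemma}\label{lem:rigid}
For each edge $e$, let $Y_e$ be a $g_e$-parallel normal field along $P_e$. Suppose that $Y_e(x_a)-Y_{e'}(x_a)\in C_a$ whenever $e$ and $e'$ meet at $a$. Then every $Y_e$ vanishes.
\end{lemma}

\begin{proof}
The field $Y_e$ is the $g_e$-gradient of $f_e/\rho_e$ for some $f_e\in\mathcal S$ vanishing on $P_e$. At the endpoints of $e$ we have $Y_e=\nabla f_e$.

Let $U_e\subset\mathcal S$ be spanned by $t_e$ and $\hat w_e=\ip{w_e}{x-x_a}$. Its elements vanish at both endpoints of $e$, and their gradients at $x_a$ fill $\Pi_{e,a}$. An element of $\mathcal S$ that vanishes with its gradient at $x_a$ is a multiple of $\psi_a$. So the hypothesis says that
\begin{equation}\label{eq:match}
f_e-f_{e'}\in\R\psi_a+\sum_{e''\ni a}U_{e''}.
\end{equation}

Fix a hexagon. Let $e$ range over the twelve edges that meet it, and let $b$ range over their endpoints. By almost orthonormality, the vectors $x_b,\omega_e,w_e$ are linearly independent. Hence so are the linear parts of the functions $\psi_b,\rho_e,\hat w_e$. It follows that the six lines $\R\psi_a$ and the twelve planes $U_e$ form a direct sum.

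The six differences \eqref{eq:match} around the hexagon add up to zero. The line $\R\psi_a$ occurs in only one of them, and so does the plane of the edge leaving the hexagon at $a$. The corresponding components therefore vanish. Thus $f_e-f_{e'}\in U_e\oplus U_{e'}$ for all adjacent edges.

Applying this to the three pairs of edges at $a$, we find $f_a\in\mathcal S$ with $f_e-f_a\in U_e$ for each $e\ni a$. Now add the differences around a hexagon containing $e=ab$ once more. The $U_e$-component of the sum gives $f_e-f_a=f_e-f_b$. By connectedness, $f=f_a$ does not depend on $a$.

The function $f$ vanishes at every $x_a$. These points lie on no sphere or hyperplane, so $f=0$. Hence $f_e\in U_e$. Then $Y_e(x_a)$ is both tangent and normal to $P_e$, so $Y_e=0$.
\end{proof}

\subsection{The metric and the convex bodies}\label{ss:dom}

On a large ball containing none of the points $T_e$, define
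\[
\beta=\frac1{\delta s},\qquad\rho=\Big(\sum_e\rho_e^\beta\Big)^{1/\beta},\qquad\tg=\rho^{-2}g,\qquad\pi_e=\Big(\frac{\rho_e}{\rho}\Big)^\beta.
\]
We have $\sum_e\pi_e=1$ and $d\log\rho=\sum_e\pi_e\,d\log\rho_e$. Together with \eqref{eq:rho}, this gives
\begin{equation}\label{eq:der}
|\nabla^j\log(\rho/\rho_e)|\leq C_j\,\delta\,s^{1-j}(1-\pi_e),\qquad j\geq1.
\end{equation}

\begin{lemma}\label{lem:A}
The Schouten tensor of $\tg$ is positive definite.
\end{lemma}

\begin{proof}
We have $A_{\tg}=\rho^{-1}\nabla^2\rho-\frac12\rho^{-2}|\nabla\rho|^2g$. Write $\rho_e=a_e|x-T_e|^2$. As a function of the $\rho_e$, the quantity $\rho$ is convex and homogeneous of degree one, with partial derivatives $\lambda_e>0$. Hence $\nabla^2\rho\geq2\sum\lambda_ea_e\,g$. By the Cauchy--Schwarz inequality,
\[
|\nabla\rho|^2=4\Big|\sum\lambda_ea_e(x-T_e)\Big|^2<4\sum\lambda_ea_e\sum\lambda_e\rho_e=4\rho\sum\lambda_ea_e.
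\]
The inequality is strict because the $T_e$ are not all equal.
\end{proof}

In the coordinates of the edge $e$, put
\begin{gather*}
\tau=\frac{\xi(L_e-\xi)}{L_e},\qquad R=\sqrt{\tau^2+|y|^2+s^2},\qquad\kappa=\frac{R-\tau}{R}\in(0,2),\\
F_e=\sqrt{\eta^2+s^2}-\tau-2s+\eps\eta^2+\eps(R-\tau)^2.
\end{gather*}
Let $\Omega_e=\{F_e\leq0\}$ and $D_e=\Omega_e\cap P_e$. On $\Omega_e$ we have
\[
\sqrt{\eta^2+s^2}\leq\tau+2s,\qquad|y|\leq C.
\]
The disc $D_e$ is a lens with two rounded tips. It contains $x_a$ and $x_b$, at distance comparable to $s$ from its boundary. Since $F_e$ is even in $y$, the disc meets $\partial\Omega_e$ orthogonally.

\begin{lemma}\label{lem:cell}
On the set $\{|\eta|\leq2\tau,\ |y|\leq\tau/30\}$ we have $1-\pi_e\leq3n\,e^{-\tau/(2s)}$.
\end{lemma}

\begin{proof}
For $e'\neq e$ let $\Theta=\delta^{-1}\log(\rho_e/\rho_{e'})$, so that $\pi_{e'}\leq e^{-\Theta/s}$. By \eqref{eq:rho}, $\Theta$ is $O(\delta)$-close in $C^1$ to
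\[
\ip{x-\bar x_e}{\omega_e}-\ip{x-\bar x_{e'}}{\omega_{e'}}.
\]
At an endpoint of $e$ shared with $e'$, the function $\Theta$ is exactly $0$. At an endpoint not shared with $e'$, it is $1+O(\eps)$. Therefore $\Theta\geq\frac23\tau$ on the segment $0\leq\xi\leq L_e$, $\eta=0$, $y=0$.

Moreover $\partial_\eta\Theta=O(\eps)$ and $|\nabla\Theta|\leq3$. Thus $\Theta\geq\tau/2$ on the given set. There are $3n$ edges, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:convex}
The body $\Omega_e$ is strictly convex with respect to $\tg$. It contains the origin of $\R^n$, and the radial vector field points transversally outward along $\partial\Omega_e$.
\end{lemma}

\begin{proof}
We compute in the flat coordinates of $g_e$. Regard $G=(R-\tau)^2$ as a function of $(\tau,y)$. It is decreasing in $\tau$. Since $|dR|\leq1$, for a vector $Y=(Y_\tau,Y_y)$ we have
\[
\nabla^2G(Y,Y)=2(dR(Y)-Y_\tau)^2+2\kappa\big(|Y|^2-dR(Y)^2\big)\geq\kappa(|Y|-|Y_\tau|)^2.
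\]
The right side is non-negative, and it is at least $\kappa(\frac12|Y_y|^2-Y_\tau^2)$. As $\tau''=-2/L_e$, it follows that $F_e$ is convex and that $\nabla^2F_e\geq c\kappa\,g_e$ on $\Omega_e$.

At the origin of $\R^n$ we have $\xi=L_e/2+O(\eps)$ and $\eta=O(\eps)$, so $F_e\leq-\frac14$ there. By convexity, $c\leq|dF_e|\leq C$ on $\partial\Omega_e$. The coordinates are $O(\delta)$-close to affine ones, so convexity also gives $dF_e(x)x\geq c$ on $\partial\Omega_e$. This proves the second assertion. It also shows that the principal curvatures of $\partial\Omega_e$ for $g_e$ are at least $c\kappa$.

We claim that $1-\pi_e\leq C\kappa$ on $\Omega_e$. If $|y|+s\leq\tau/30$, then Lemma~\ref{lem:cell} applies and gives $1-\pi_e\leq Cs^2/\tau^2\leq C\kappa$. Otherwise $\kappa\geq c$, and the claim is trivial.

By \eqref{eq:confII} and \eqref{eq:der}, the principal curvatures for $\tg$ are at least a positive multiple of $(c-C\delta)\kappa$. We fix $\delta$ so that $C\delta\leq c/2$.
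\end{proof}

\begin{lemma}\label{lem:position}
If $e'\neq e$, then $F_e\leq-s/4$ on $D_{e'}$.
\end{lemma}

\begin{proof}
Let $\xi',\eta'$ be the coordinates on $P_{e'}$, and write $L=L_e$, $L'=L_{e'}$.

Suppose first that the edges are not adjacent. On $D_{e'}$ we have $|\eta'|\leq L'/4+2s$, $\xi=L/2+O(\eps)$ and $\eta=\eta'/2+O(\eps)$. Hence $F_e\leq-L/8+O(\eps)$.

Suppose now that the edges meet at $a$, and measure both $\xi$ and $\xi'$ from $x_a$. Let $\gamma=\ip{w_e}{w_{e'}}=\frac12+O(\eps)$. On $D_{e'}$ we have $|\eta'|\leq|\xi'|+2s$. By \eqref{eq:gram} and Taylor's formula,
\[
(\xi,\eta)=\gamma(\xi',\eta')+O(\delta)(\xi'^2+s^2).
\]
Furthermore,
\[
\sqrt{\gamma^2\eta'^2+s^2}\leq\gamma\sqrt{\eta'^2+s^2}+(1-\gamma)s\leq\gamma\Big(\xi'-\frac{\xi'^2}{L'}\Big)+(1+\gamma)s.
\]
The last two terms of $F_e$ are $O(\eps)(\xi'^2+s^2)$. Therefore
\[
F_e\leq-(1-\gamma)s-\gamma\Big(\frac1{L'}-\frac\gamma L\Big)\xi'^2+O(\eps)(\xi'^2+s^2)\leq-\frac s4.\qedhere
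\]
\end{proof}

\subsection{The junctions}\label{ss:junc}

Let $e_1,e_2,e_3$ be the edges at $a$, and write $v_i=v_{e_i,a}$. By \eqref{eq:gram}, the rule $Jv_i=w_{e_i}$ defines an orthogonal complex structure on $C_a$. Fix distinct $\zeta_1,\zeta_2,\zeta_3\in\mathbb C$ and consider the twisted cubic
\[
\mathcal J_a=\Big\{\sum_{i=1}^3\frac{v_i}{\zeta-\zeta_i}\ :\ \zeta\in\mathbb{CP}^1\setminus\{\zeta_1,\zeta_2,\zeta_3\}\Big\}\subset C_a\subset\R^n.
\]
It is an embedded minimal surface with three planar ends. The end at $\zeta_i$ is a graph over $z\in\Pi_{e_i,a}$ of a function $b_{e_i,a}+O(|z|^{-1})$, where $b_{e_i,a}\perp\Pi_{e_i,a}$ is constant. The corresponding estimates hold for all derivatives.

The Gauss map extends holomorphically to $\mathbb{CP}^1$. Hence the normal bundle in $\R^n$ extends smoothly, with its metric and connection, and its fiber at $\zeta_i$ is $\Pi_{e_i,a}^\perp$. The Euclidean second variation
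\[
Q_a(V)=\int_{\mathcal J_a}|\nabla^\perp V|^2-\ip\alpha V^2
\]
is scale invariant. It extends continuously to the $H^1$ sections over the round $\mathbb{CP}^1$.

\begin{lemma}\label{lem:junction}
The form $Q_a$ is non-negative, and its kernel $\mathcal K_a$ is a finite-dimensional space of smooth sections. If $Z$ is the $L^2$-projection of $V$ to $\mathcal K_a$, then
\[
Q_a(V)\geq c\|V-Z\|_{H^1}^2.
\]
Every $Z\in\mathcal K_a$ is determined by its three values $Z(\zeta_i)$, and their differences lie in $C_a$.
\end{lemma}

\begin{proof}
The normal bundle splits as $N'\oplus C_a^\perp$, where $N'$ is the normal bundle in $C_a$. On the second summand $Q_a$ is the Dirichlet integral, whose kernel consists of the constants. On $N'$ we use the second variation formula for complex curves (cf.\ \cite{Simons,Micallef}):
\[
Q_a(V)=\int|\nabla^\perp_{Jv}V-J\nabla^\perp_vV|^2,
\]
where $v$ is a unit tangent vector. This holds for compactly supported sections, and hence by density in $H^1$. So $Q_a\geq0$, and its kernel on $N'$ consists of the holomorphic sections over $\mathbb{CP}^1$. The coercivity estimate follows from ellipticity on a closed surface.

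It remains to show that a holomorphic section of $N'$ vanishing at the three points $\zeta_i$ is zero. Represent it locally as $\sum Z_iv_i$ with holomorphic $Z_i$, modulo the tangent line spanned by $\sum(\zeta-\zeta_i)^{-2}v_i$. The functions
\[
(\zeta-\zeta_i)^2Z_i-(\zeta-\zeta_j)^2Z_j
\]
are well defined and entire, and they grow at most quadratically. They vanish at three points, so they vanish identically. Thus $\sum Z_iv_i$ is tangent, and the section is zero.
\end{proof}

\subsection{The approximate solution}

Set
\[
r=s^{3/2},\qquad\Lambda=\log(1/s),\qquad\sigma(x)=r+\min_a|x-x_a|.
\]
For each edge $e=ab$ we move the coordinates $(\xi,\eta,y)$ by a rigid motion of $g_e$, within $O(r)$ of the identity, so that $P_e$ passes through $x_a+rb_{e,a}$ and $x_b+rb_{e,b}$. The objects $F_e$, $\Omega_e$ and $D_e$ move with the coordinates. The metric $\tg$ and the spaces $\Pi_{e,a}$, $C_a$ stay fixed.

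Since $r=o(s)$, the bound of Lemma~\ref{lem:cell} changes only by a factor $1+o(1)$. Hence Lemma~\ref{lem:convex} remains true, and Lemma~\ref{lem:position} holds with $-s/5$ in place of $-s/4$. Fix $c_0>0$ so that every $F_e$ is at most $-s/8$ on every ball $B(x_a,4c_0s)$.

Consider the annulus $c_0s\leq|z|\leq2c_0s$ of $x_a+\Pi_{e,a}$. Over it, both $P_e$ and the corresponding end of $x_a+r\mathcal J_a$ are graphs of functions of the form $rb_{e,a}+\phi$, with $|\nabla^j\phi|\leq C_js^{2-j}$. For the end of the junction this uses $r^2/s=s^2$. We interpolate between the two graphs with a cut-off function, keeping the junction inside the annulus and the disc $D_e$ outside it.

The result is a compact connected surface $\Sigma_s$ with boundary $\bigcup_e\partial D_e$, which meets each $\partial\Omega_e$ orthogonally along $\partial D_e$. Away from the junctions, different discs are at distance at least $c\sigma$ from each other, because the three planes at a vertex are independent. So $\Sigma_s$ is embedded.

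\begin{lemma}\label{lem:errors}
The following hold uniformly in $s$.
\begin{enumerate}
\item[(a)] Let $x\in\Sigma_s$ and dilate $B(x,c\sigma(x))$ by $1/\sigma(x)$. Then $\tg$ and $\Sigma_s$ satisfy uniform $C^j$ bounds for every $j$. So does $\partial\Omega_e$ if $x\in\partial D_e$.
\item[(b)] $|\nabla^j\tilde H|\leq C_j\sigma^{-j}e^{-c\sigma/s}$.
\item[(c)] $|A_{\tg}|\leq Cs\sigma^{-2}$ on $\Sigma_s$, and $|\II_{\tg}(V,V)|\leq Cs\sigma^{-1}|V|^2$ for normal vectors $V$ along $\partial\Sigma_s$.
\item[(d)] The second fundamental form $\tilde\alpha$ differs by at most $Cs/\sigma$ from the Euclidean one on the junctions, and is at most $Cs/\sigma$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
On the junctions and on the interpolation annuli we have $\sigma\leq Cs$, and \eqref{eq:der} gives $|\nabla^j\log\rho|\leq C_js^{1-j}$. The junctions are minimal for $g$. The Euclidean second fundamental form of the annuli is bounded, with $j$-th derivatives $O(s^{-j})$. This gives all the claims there.

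On the rest of $D_e$, the function $\sigma$ is comparable to $|\tau|+s$. By Lemma~\ref{lem:cell} and \eqref{eq:der},
\[
|\nabla^j\log(\rho/\rho_e)|\leq C_js^{1-j}e^{-c\sigma/s}\qquad\text{on }B(x,c\sigma(x)).
\]
The interior claims follow, since $g_e$ is flat and $D_e$ is a plane for it.

On $\partial D_e$ both $\sqrt{\eta^2+s^2}$ and $R$ are comparable to $\sigma$, which gives (a) for $\partial\Omega_e$. There the Hessian of $F_e$ in the variables $y$ is $2\eps\kappa I$, and $\kappa\leq Cs^2/\sigma^2$. With \eqref{eq:confII} this completes (c).
\end{proof}

For a normal field $V$ on $\Sigma_s$, let
\[
\|V\|^2=\int_{\Sigma_s}|\nabla^\perp V|^2+\sigma^{-2}|V|^2,
\]
computed with $\tg$. By (a), $\int_{\partial\Sigma_s}\sigma^{-1}|V|^2\leq C\|V\|^2$. We define $Q$ by \eqref{eq:Q}, using $\partial\Omega_e$ as the ambient boundary along $\partial D_e$.

\begin{proposition}\label{prop:coercive}
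For small $s$, we have $Q(V)\geq c\Lambda^{-2}\|V\|^2$ for every normal field $V$.
\end{proposition}

\begin{proof}
We identify the normal bundles for $\tg$, $g$ and $g_e$ as in Section~\ref{sec:pre}. Under this identification the Dirichlet integral is conformally invariant. Put $\mathcal R=s^{1/2}\|V\|^2$.

The \emph{core} at $a$ is the part of $x_a+r\mathcal J_a$ that is left after removing $\{|z|>s^{5/4}\}$ from each end. The complement of the cores consists of surfaces $\Sigma_e$, one for each edge, and each is a disc with two holes. Where $|z|\geq s^{5/4}$, the ends have slope $O(r^2/|z|^2)=O(s^{1/2})$. Hence $\sigma|\tilde\alpha|\leq Cs^{1/2}$ on $\Sigma_e$.

For the same reason, projecting a parallel orthonormal normal frame of $P_e$ gives a frame on $\Sigma_e$ that is orthonormal up to $O(s^{1/2})$, with covariant derivative $O(s^{1/2}/\sigma)$. Let $\mathcal D=\sum_e\int_{\Sigma_e}|\nabla^\perp V|^2$. By Lemma~\ref{lem:errors},
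\begin{equation}\label{eq:split}
Q(V)=\int_{\mathrm{cores}}\big(|\nabla^\perp V|^2-\ip\alpha V^2\big)+\mathcal D+O(\mathcal R).
\end{equation}

\emph{Step 1: comparison with the complete junctions.}
Each end contains at least $c\Lambda$ dyadic annuli between $|z|=2s^{5/4}$ and $|z|=c_0s$. Choose one on which the Dirichlet integral of $V$ is at most $C\mathcal D/\Lambda$. On the end, we view $V$ as a function with values in $\Pi_{e,a}^\perp$ by orthogonal projection. Across the chosen annulus, we interpolate between $V$ and its mean value on that annulus. We then extend by this constant to the rest of the complete end.

This gives an $H^1$ section $V_a$ over $\mathbb{CP}^1$ with $\|V_a\|_{L^2}\leq C\|V\|$. By the Poincar\'e inequality, its Dirichlet integral on and beyond the chosen annuli is at most $C(\mathcal D/\Lambda+\mathcal R)$. Let $\mathcal D'$ be the part of $\mathcal D$ that comes from the regions between the cores and the chosen annuli. Then \eqref{eq:split} gives
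\[
Q(V)\geq\sum_aQ_a(V_a)+(\mathcal D-\mathcal D')-C(\mathcal D/\Lambda+\mathcal R).
\]

Let $Z_a$ be the projection of $V_a$ to $\mathcal K_a$. Its $C^1$ norm on $\mathbb{CP}^1$ is at most $C\|V\|$. In $\mathbb{CP}^1$, the complement of the core consists of three discs of radius $O(r/s^{5/4})=O(s^{1/4})$. The Dirichlet integral of $Z_a$ on these discs is therefore $O(\mathcal R)$. Thus
\[
\mathcal D'\leq2\sum_a\|V_a-Z_a\|_{H^1}^2+C\mathcal R.
\]
We now apply Lemma~\ref{lem:junction} and absorb the term $C\mathcal D/\Lambda$. We obtain
\begin{equation}\label{eq:E}
\mathcal E:=\mathcal D+\sum_a\|V_a-Z_a\|^2_{H^1}\leq C\big(Q(V)+C\mathcal R\big).
\end{equation}

\emph{Step 2: the finite-dimensional part.}
Decompose $\Sigma_e$ dyadically according to $\sigma$. This gives a chain of $O(\Lambda)$ overlapping pieces $W$, which after rescaling satisfy the Poincar\'e inequality with a uniform constant. Let $Y_e$ be the parallel normal field of $P_e$ given by the mean of $V$ on the central piece, in the frame above. We sum the differences of consecutive means and use the Cauchy--Schwarz inequality. For each piece this gives
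\begin{equation}\label{eq:chain1}
\int_W\sigma^{-2}|V-Y_e|^2\leq C\Lambda(\mathcal D+\mathcal R).
\end{equation}
The same argument applies to the dyadic pieces $W$ of the junction with $\sigma\leq Cs$, and gives
\begin{equation}\label{eq:chain2}
\int_W\sigma^{-2}|V_a-Z_a|^2\leq C\Lambda\|V_a-Z_a\|_{H^1}^2.
\end{equation}

Apply both estimates on the annulus $s^{5/4}\leq|z|\leq2s^{5/4}$ of the end at $\zeta_i$. There $V=V_a$ and $Z_a=Z_a(\zeta_i)+O(s^{1/4}\|V\|)$. We also have $|Y_e|\leq C\|V\|$, so undoing the rigid motion of $P_e$ changes $Y_e$ by only $O(r\|V\|)$. Regarding $Y_e$ as a parallel field of the original plane, we get
\[
|Z_a(\zeta_i)-Y_{e_i}(x_a)|^2\leq C\Lambda(\mathcal E+\mathcal R).
\]

By Lemma~\ref{lem:junction}, the differences of the values $Z_a(\zeta_i)$ lie in $C_a$. By Lemma~\ref{lem:rigid}, the linear map that sends $(Y_e)_e$ to the $C_a^\perp$-components of the differences $Y_e(x_a)-Y_{e'}(x_a)$ is injective. This map does not depend on $s$. Hence $|Y_e|^2\leq C\Lambda(\mathcal E+\mathcal R)$.

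The same bound then holds for the values $Z_a(\zeta_i)$. By Lemma~\ref{lem:junction} it holds for $\|Z_a\|_{C^1}^2$ as well. Summing \eqref{eq:chain1} and \eqref{eq:chain2} over the $O(\Lambda)$ pieces and using \eqref{eq:E}, we find
\[
\|V\|^2\leq C\Lambda^2(\mathcal E+\mathcal R)\leq C\Lambda^2\big(Q(V)+Cs^{1/2}\|V\|^2\big).
\]
Since $\Lambda^2s^{1/2}\to0$, the proposition follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We first correct $\Sigma_s$ to an exact solution, and then define $\Omega$.

\emph{Step 1: the exact solution.}
For normal vectors $V$ at $x\in\Sigma_s$ with $|V|<c\sigma(x)$, choose a smooth map $\Psi(x,V)$ with the following properties:
\begin{itemize}
\item $\Psi(x,0)=x$, and the fiber derivative at $V=0$ is the inclusion of the normal space;
\item $\Psi(x,V)\in\partial\Omega_e$ whenever $x\in\partial D_e$;
\item $\Psi$ satisfies uniform bounds at the scale $\sigma$.
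\end{itemize}
By Lemma~\ref{lem:errors}(a), we may take the exponential map of an auxiliary metric that makes $\partial\Omega_e$ totally geodesic near $\partial D_e$.

Let $\mathcal A(V)$ be the $\tg$-area of the surface $x\mapsto\Psi(x,V(x))$. Integration by parts defines an operator $\mathcal M=(\mathcal M_1,\mathcal M_2)$ through
\[
d\mathcal A_V(X)=\int_{\Sigma_s}\ip{\mathcal M_1(V)}X+\int_{\partial\Sigma_s}\ip{\mathcal M_2(V)}X.
\]
Its zeros are minimal surfaces that meet the hypersurfaces $\partial\Omega_e$ orthogonally.

Let $\|V\|_*$ be the supremum of the $C^{2,1/2}$ norms of $V$ on the rescaled balls of Lemma~\ref{lem:errors}(a). Here we rescale the domain but not the values of $V$. In the same way, we measure a pair $(f,h)$ of interior and boundary data by the $C^{0,1/2}$ norms of $\sigma(x)^2f$ and the $C^{1,1/2}$ norms of $\sigma(x)h$, where $x$ is the center of the ball.

By Lemma~\ref{lem:errors}(b), $\mathcal M(0)=(-\tilde H,0)$ has norm at most $Cs^2$. On a rescaled ball, $\mathcal M$ is a uniformly smooth function of $V/\sigma(x)$, and $\sigma\geq r$. So for $\|V\|_*\leq cr$ we have
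\begin{align}
\|d\mathcal M_V-d\mathcal M_0\|&\leq C\|V\|_*/r,\label{eq:nl1}\\
|d^2\mathcal A_V(X,X)-d^2\mathcal A_0(X,X)|&\leq C(\|V\|_*/r)\,\|X\|^2.\label{eq:nl2}
\end{align}

The Hessian $d^2\mathcal A_0(X,X)$ differs from $Q(X)$ only by terms containing $\tilde H$. These are bounded by $C\int\sigma^{-1}|\tilde H||X|^2\leq Cs\|X\|^2$. By Proposition~\ref{prop:coercive},
\begin{equation}\label{eq:hess}
d^2\mathcal A_0(X,X)\geq c\Lambda^{-2}\|X\|^2.
\end{equation}

We have $\int_{\Sigma_s}\sigma^{-2}+\int_{\partial\Sigma_s}\sigma^{-1}\leq C\Lambda$. Hence data $(f,h)$ of norm one define a functional of norm at most $C\Lambda^{1/2}$ with respect to $\|\cdot\|$. By \eqref{eq:hess} and the Lax--Milgram theorem, the equation $d\mathcal M_0X=(f,h)$ has a unique solution, and $\|X\|\leq C\Lambda^{5/2}$. The principal part of $d\mathcal M_0$ is the normal Laplacian with the Neumann condition. The local Schauder estimates on the rescaled balls therefore give $\|X\|_*\leq C\Lambda^3$.

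Now $\Lambda^6s^2/r=\Lambda^6s^{1/2}\to0$. By \eqref{eq:nl1}, for small $s$ the map $V\mapsto V-(d\mathcal M_0)^{-1}\mathcal M(V)$ is a contraction of a ball $\|V\|_*\leq C\Lambda^3s^2$. Its fixed point $V$ is smooth by elliptic regularity, and it defines a minimal surface $\Sigma$. Since $\|V\|_*=o(r)$, this surface is embedded.

By \eqref{eq:nl2} and \eqref{eq:hess}, $d^2\mathcal A_V$ is positive definite. At a critical point this Hessian is the second variation of $\Sigma$, evaluated on the normal parts of the variation fields. These normal parts exhaust the normal fields of $\Sigma$. Thus $\Sigma$ is strictly stable.

\emph{Step 2: the domain.}
On the part of $\Sigma_s$ not contained in $D_e$ we have $F_e\leq-s/8$, while the correction has size $o(s)$. On $D_e$, convexity gives $F_e\leq-c\,\mathrm{dist}(\cdot,\partial D_e)$. The change in $F_e$ caused by the correction vanishes on $\partial D_e$ and has gradient $o(1)$. Consequently $F_e<0$ on $\Sigma$, except on the boundary component that corresponds to $e$, where $F_e=0$.

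We now fix $s$. By Lemma~\ref{lem:convex}, for large $\lambda$ the function $G_e=e^{\lambda F_e}-1$ is strictly $\tg$-convex near $\partial\Omega_e$. Let $G$ be a regularized maximum of the $G_e$ (cf.\ \cite[Lemma I.5.18]{Demailly}). This is a smooth, convex, non-decreasing function of the $G_e$ whose partial derivatives add up to one. It is uniformly close to their maximum and depends only on those $G_e$ that are close to the maximum. It equals $G_e$ where all the others are smaller by a fixed small amount.

For a sufficiently fine regularization, $\Omega=\{G\leq0\}$ is a smooth compact domain with strictly $\tg$-convex boundary. It contains the origin, and the radial field points transversally outward along its boundary, so it is star-shaped. It coincides with $\Omega_e$ near the corresponding component of $\partial\Sigma$, and its interior contains the interior of $\Sigma$.

Hence $\Sigma$ is a strictly stable free boundary minimal surface of $(\Omega,\tg)$. Lemma~\ref{lem:A} gives the assertion on the curvature.
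\end{proof}

\end{document}
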